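\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\qq{\mathbb{Q}}
\def\qbar{\overline{\mathbb{Q}}}
\def\pp{\mathbb{P}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\oo{\mathcal{O}}
\def\lh{\widehat{\lambda}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\err}{\operatorname{err}}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical heights: the rate of convergence]{The rate of convergence of division polynomials to canonical heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong and M\"uller proved that the canonical local height of an algebraic point $p$ on a hyperelliptic jacobian is the limit of $n^{-2}\log|\phi_n(p)|_v$, where the $\phi_n$ are the division polynomials. Their proof gives no rate. We show that in every genus and at every place the error is $O(n^{-2}\log n)$ outside a set of indices with $O(N^{\epsilon})$ elements up to $N$, and at most $n^{-2}(\log n)^{O(1)}$ outside a set with at most $(\log N)^{O(1)}$ elements up to $N$. The factor $\log n$ is best possible. Taking a maximum over $2^g$ consecutive indices gives an error $O(n^{-2})$ without exceptions, and a factorisation free formula for the canonical height in every genus $g$.
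\end{abstract}

\maketitle

\section{Introduction}

In \cite{djm} R. de Jong and J. S. M\"uller express the canonical local heights $\lh_v(p)$ of an algebraic point on a hyperelliptic jacobian as limits formed from the division polynomials of Y. Uchida \cite{uc}. This extends work of G. Everest and T. Ward \cite{ew} on elliptic curves. Their formula amounts to the estimate $\lh_v(np)=o(n^2)$, which they obtain from a theorem of G. Faltings \cite{fa}. They expect that in fact $\lh_v(np)=O(\log n)$, see \cite[Remark~6.1]{djm}.

For elliptic curves the expected bound follows from the theory of linear forms in logarithms \cite{dhk}. In higher genus that theory controls the distance from $np$ to a point, but not the distance to the theta divisor. An effective form of Vojta's conjecture has recently been announced by OpenAI; K. He and W. Jian \cite{hj} use part of that work to make the analogue of Faltings's estimate for power sums effective. Inequalities of this kind have an error term $\epsilon\,\widehat h(np)$, and we know of no saving of a power of $n$ derived from them. We do not use them.

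In this paper we prove the expected bound, in every genus and at every place, outside a very thin set of indices, and we show that its order cannot be lowered. We do not prove that the exceptional set is finite. However, a small change in the limit formula removes both the exceptions and the logarithm.

\section{Statement of the main results}\label{statements}

Let $K$ be a number field and let $X$ be the curve $y^2=f(x)$, where $f\in\oo_K[x]$ is monic and separable of degree $2g+1\geq5$. Write $o$ for the point at infinity, $J$ for the jacobian, and $\Theta\subset J$ for the divisor of classes $[(p_1)+\dots+(p_{g-1})-(g-1)(o)]$. We use the same letter for an effective divisor and its support. Absolute values are normalised as in \cite{djm}, see Section~\ref{heights}.

The $n$-th division polynomial $\phi_n\in K(J)$ has divisor $[n]^*\Theta-n^2\Theta$. By \cite[Theorem~7.5]{uc} the canonical local heights $\lh_v$ attached to $\Theta$ satisfy
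\begin{equation}\label{key}
\log|\phi_n(p)|_v=n^2\lh_v(p)-\lh_v(np)\qquad(n\geq1,\ p\in J(K_v)\setminus\Theta).
\end{equation}
Here we put $\log0=-\infty$, and $\lh_v=+\infty$ on $\Theta$. Let $T(p)$ be the set of $n\geq1$ with $np\notin\Theta$, and for $n\in T(p)$ put
\[
\err_v(n)=\lh_v(p)-\frac1{n^2}\log|\phi_n(p)|_v=\frac{\lh_v(np)}{n^2}.
\]
Theorem~2.1 of \cite{djm} says that $\err_v(n)\to0$ if $p\in J(K)$. Our main result is the following estimate, which is uniform in the position of the interval $I$.

\begin{thm}\label{main}
There is a constant $\kappa$, depending only on $g$, with the following property. Let $v$ be a place of $K$ and let $p\in J(K)\setminus\Theta$. Then there is an integer $R_0$ such that, for all integers $R\geq R_0$ and $N\geq3$ and every set $I$ of $N$ consecutive positive integers, the inequality
\[
|\err_v(n)|\leq R^\kappa\,\frac{\log N}{n^2}
\]
holds for all $n\in I\cap T(p)$ with at most $R^\kappa N^{1/R}$ exceptions. If $v$ is finite, there are at most $R_0$ exceptions.
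\end{thm}

\begin{cor}\label{rates}
Let $v$ and $p$ be as above, and let $n\to\infty$ in $T(p)$.
\begin{enumerate}[\upshape (i)]
\item For each $\epsilon>0$ we have $\err_v(n)=O(n^{-2}\log n)$ outside a set with $O(N^\epsilon)$ elements up to $N$.
\item We have $\err_v(n)=O(n^{-2}(\log n)^{\kappa+1})$ outside a set with $O((\log N)^\kappa)$ elements up to $N$.
\item If $v$ is finite, then $\err_v(n)=O(n^{-2}\log n)$ outside a set with $O(\log\log N)$ elements up to $N$.
\end{enumerate}
\end{cor}

Summing over a finite set of places gives the same rates in \cite[Theorem~2.2]{djm}.

The factor $\log n$ cannot be replaced by $o(\log n)$, even if many more exceptions are allowed. Let $B$ be the identity component of the Zariski closure of $\zz p$.

\begin{thm}\label{lower}
Let $v$ be a place of $K$, let $p\in J(K)\setminus\Theta$ and assume that $B\not\subset\Theta$. For each $\epsilon\in(0,1)$ there is a $c>0$ such that, for all large $N$, at least $N^{1-\epsilon}$ of the $n\leq N$ in $T(p)$ satisfy $\err_v(n)\geq c\,n^{-2}\log N$.
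\end{thm}

The assumption holds for every non-torsion $p$ if $g=2$ or if $J$ is geometrically simple. In particular the bound $\lh_\infty(np)=O((\log n)^A)$ with $A<1$, suggested on numerical grounds in \cite[\S10.2]{djm}, fails for all such points.

Next we modify the formula so that no index has to be excluded. The point need not be algebraic here.

\begin{thm}\label{window}
Let $v$ be a place of $K$ and let $p\in J(K_v)\setminus\Theta$. For $n\geq1$ put
\[
\lambda_{v,n}(p)=\max_{n\leq m<n+2^g}\frac1{m^2}\log|\phi_m(p)|_v .
\]
Then $\lambda_{v,n}(p)$ is finite, and $\lh_v(p)=\lambda_{v,n}(p)+O(n^{-2})$ for all $n\geq1$.
\end{thm}

This formula can be summed over all places. Write $\widehat h$ for the canonical height attached to $\Theta$, and $h$ for the absolute logarithmic Weil height on projective space.

\begin{thm}\label{global}
Let $p\in J(K)\setminus\Theta$. For all $n\geq1$ we have
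\begin{align*}
\widehat h(p)&=\frac1{[K:\qq]}\sum_v n_v\lambda_{v,n}(p)+O(n^{-2})\\
&=\frac1{n^2}\,h\bigl(\phi_n(p):\dots:\phi_{n+2^g-1}(p)\bigr)+O(n^{-1}).
\end{align*}
\end{thm}

Neither expression refers to the places of bad reduction. The factorisation free formula of \cite[Corollary~8.3]{djm} has no error term, and requires $g=2$, $K=\qq$ and integrality hypotheses on $p$. We make no claim about running times; in genus~$2$ a much faster algorithm without factorisation is due to M\"uller and M. Stoll \cite{ms}.

Most of the work lies in the archimedean case of Theorem~\ref{main}, which we prove for any effective divisor on any abelian variety. It is a problem of counting integer points near an analytic set, in the tradition of \cite{bp,pw}. The closest earlier result is that of P. Habegger \cite{ha}, who gives a bound $O(N^\epsilon)$ for the rational points near a definable set and away from its algebraic part. Our set is a union of lines, so it equals its algebraic part. The parallel question for torsion points is studied by de Jong, J. Laga and F. Shokrieh \cite{djls}. Polylogarithmic bounds for points lying exactly on transcendental sets are proved in \cite{bi,bnz}. From G. Binyamini \cite{bi} we take the idea of combining a multiplicity estimate with arithmetic elimination theory. We replace the usual parametrisation of the set by an application of the maximum principle on small discs.

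Section~\ref{heights} recalls what we need on local heights and treats the finite places. Section~\ref{tools} lists the results that we quote, and Section~\ref{counting} contains the counting argument. Theorems~\ref{main} and~\ref{lower} are proved in Section~\ref{proofs}, and Theorems~\ref{window} and~\ref{global} in Section~\ref{gaps}. Section~\ref{examples} gives two examples.

\section{Canonical local heights}\label{heights}

\subsection{Generalities}
We refer to \cite[Chapters~10 and~11]{la}. Let $D$ be an effective divisor on an abelian variety $A$ over a local field $k$. A \emph{local height} for $D$ is a function $\lambda\colon A(k)\to\rr\cup\{+\infty\}$, infinite exactly on $D$, such that $\lambda+\log|F|$ extends to a continuous real function on $Y(k)$ whenever $F$ is an equation for $D$ on a Zariski open set $Y$. Such a function is continuous and, as $A(k)$ is compact, bounded below. The function $\lh_v$ is a local height for $\Theta$. If $v$ is archimedean we view it on $J(\cc)$.

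At an archimedean place $|\cdot|_v$ is the usual absolute value and $n_v=[K_v:\rr]$. At a finite place $-\log|\cdot|_v$ is the normalised valuation and $n_v$ is the logarithm of the order of the residue field. Then
\begin{equation}\label{sum}
[K:\qq]\,\widehat h(p)=\sum_vn_v\lh_v(p)\qquad(p\in J(K)\setminus\Theta).
\end{equation}
For all but finitely many $v$ the pair $(J,\Theta)$ reduces to a principally polarised abelian variety, and $\lh_v(q)$ is the intersection multiplicity of the closures of $q$ and $\Theta$. We call these places \emph{good}. At a good place $\lh_v(q)\geq0$, with equality if and only if $q$ does not reduce into $\Theta$.

\subsection{Finite places}
Here the method of Skolem and Chabauty applies.

\begin{prop}\label{finite}
Let $v$ be a place above the prime $\ell$ and let $p\in J(K_v)$. There is an $m\geq1$ such that for each $0\leq b<m$ one of the following holds. Either $(b+mt)p\in\Theta$ for all $t\in\zz$, or there are $z_1,\dots,z_k\in\zz_\ell$, with $k\geq0$, such that
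\begin{equation}\label{zeros}
\lh_v((b+mt)p)=-\sum_{j=1}^k\log|t-z_j|_v+O(1)\qquad(t\in\zz).
\end{equation}
\end{prop}

\begin{proof}
The exponential map, suitably scaled, identifies $\oo_v^g$ with an open subgroup $G$ of $J(K_v)$. By compactness we can take $G$ so small that on each coset $\Theta$ has an equation $F$ given by a power series converging on the closed unit polydisc. On that coset $\lh_v=-\log|F|_v+O(1)$. Choose $m$ with $mp\in G$. Then $t\mapsto F(bp+t\,mp)$ is a power series converging on the closed unit disc. If it is not zero, Weierstrass preparation shows that its absolute value is a constant times $\prod_j|t-z_j|_v$, for finitely many $z_j\in\overline{K}_v$. The factors with $z_j\notin\zz_\ell$ are bounded above and away from zero on $\zz_\ell$, and can be dropped.
\end{proof}

\section{Results from transcendence and elimination theory}\label{tools}

In this section and the next, $A$ is an abelian variety of dimension $g\geq1$ over $\qbar\subset\cc$, $D$ is an effective divisor on $A$, and $p\in A(\qbar)$ generates a Zariski dense subgroup. A basis $\partial_1,\dots,\partial_g$ of invariant vector fields over $\qbar$ identifies $\Lie A(\cc)$ with $\cc^g$. Let $\omega_1,\dots,\omega_{2g}$ be a basis of the period lattice, and let $u=\sum_j\alpha_j\omega_j$, with $0\leq\alpha_j<1$, be a logarithm of $p$. Put $s=2g+1$ and define a linear map $w\colon\cc^s\to\cc^g$ by
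\[
w(x_0,\dots,x_{2g})=x_0u-\sum_{j=1}^{2g}x_j\omega_j=\sum_{j=1}^{2g}(\alpha_jx_0-x_j)\,\omega_j .
\]
Thus $\exp w(x)=x_0p$ for $x\in\zz^s$. We write $|x|$ for the maximum norm.

\begin{prop}[W\"ustholz, Gaudron]\label{baker}
Let $L$ be a non-zero linear form on $\cc^g$ with algebraic coefficients. There is a $C$ such that $|L(w(x))|\geq(2|x|)^{-C}$ for all $x\in\zz^s$ with $x_0\neq0$.
\end{prop}

\begin{proof}
By the analytic subgroup theorem \cite{wu}, the smallest subspace defined over $\qbar$ that contains $w(x)$ is the Lie algebra of an abelian subvariety. This subvariety contains $x_0p$, so it is $A$. Hence $L(w(x))\neq0$.

The main theorem of \cite{gau} contains the following statement. Fix a commutative algebraic group over a number field $k\subset\cc$, a basis of its Lie algebra, and a logarithm $\mathbf u$ of a $k$-rational point. Then there is a $C'$ such that every linear form $\mathcal L$ with coefficients in $k$ of logarithmic height at most $b$, where $b\geq1$, satisfies $\mathcal L(\mathbf u)=0$ or $\log|\mathcal L(\mathbf u)|\geq-C'b$. Apply this to $A^s$, with $\mathbf u=(u,\omega_1,\dots,\omega_{2g})$ and $\mathcal L(z_0,\dots,z_{2g})=x_0L(z_0)-\sum_{j\geq1}x_jL(z_j)$.
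\end{proof}

\begin{prop}[Ax, Bogomolov]\label{ax}
There are finitely many non-zero linear forms $L_i$ on $\cc^g$, with algebraic coefficients, with the following property. If $\Gamma\subset\cc^g$ is an irreducible algebraic set and $y+\exp\Gamma\subset D$ for some $y\in A(\cc)$, then one of the $L_i$ is constant on $\Gamma$.
\end{prop}

\begin{proof}
By \cite{ax} the Zariski closure of $\exp\Gamma$ is a translate of an abelian subvariety $A'$. So $\Gamma$ lies in a translate of $\Lie A'$, and a translate of $A'$ lies in $D$. By \cite[Theorem~1]{bo} only finitely many abelian subvarieties are maximal among those having a translate in $D$. They are proper and defined over $\qbar$. For each of them choose a form $L_i$ vanishing on its Lie algebra.
\end{proof}

In the next two statements $c(n)$ depends only on $n$.

\begin{thm}[Gabrielov \cite{gab}]\label{mult}
Let $\Xi$ be a polynomial vector field and $F$ a polynomial on $\cc^n$, both of degree at most $d$, where $d\geq2$. Suppose that $\Xi(z)\neq0$ and that $(\Xi^jF)(z)=0$ for $0\leq j\leq d^{c(n)}$. Then $F$ vanishes on the trajectory of $\Xi$ through $z$.
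\end{thm}

\begin{thm}[Krick, Pardo, Sombra {\cite[Theorem~1]{kps}}]\label{nss}
Let $F_1,\dots,F_m\in\zz[z_1,\dots,z_n]$ have no common zero in $\cc^n$. Suppose that their degrees are at most $d$ and their coefficients are at most $\mathrm e^b$ in absolute value, where $d\geq2$ and $b\geq1$. Then $\sum_iG_iF_i$ is a non-zero integer for some $G_i\in\zz[z_1,\dots,z_n]$ of degree at most $d^{c(n)}$, with coefficients at most $\exp(d^{c(n)}(b+\log m))$ in absolute value.
\end{thm}

Finally we need a bound for Hilbert functions.

\begin{thm}[Chardin \cite{ch}]\label{hilbert}
On an irreducible subvariety of $\cc^n$ of dimension $k$ and degree $\delta$, the polynomials of degree less than $M$ span a space of functions of dimension at most $\delta\binom{M-1+k}{k}\leq\delta M^k$.
\end{thm}

\section{Multiples close to a divisor}\label{counting}

Let $A$, $D$ and $p$ be as in Section~\ref{tools}, and let $\lambda$ be a local height for $D$ on $A(\cc)$.

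\begin{thm}\label{arch}
There are $\kappa_0=\kappa_0(g)$ and $R_0=R_0(A,D,\lambda,p)$ such that for all integers $R\geq R_0$ and $N\geq3$ and all $a\in A(\cc)$ we have
\[
\#\{0\leq n\leq N:\lambda(a+np)>R^{\kappa_0}\log N\}\leq R^{\kappa_0}N^{1/R}.
\]
\end{thm}

\subsection{Notation}
Define a norm on $\cc^s$ by
\[
\|x\|=\max\bigl(|x_0|/N,\ |\alpha_1x_0-x_1|,\ \dots,\ |\alpha_{2g}x_0-x_{2g}|\bigr).
\]
We have $\|x\|\leq2|x|$, $|x|\leq2N\|x\|$ and $|w(x)|\leq\|x\|\sum_j|\omega_j|$.

Embed $A$ in $\pp^{2g+1}$. Using principal open subsets of the standard charts, cover $A$ by finitely many affine open sets $Y$ over $\qbar$, each closed in $\mathbb A^{2g+2}$, on which $D$ has an equation $F$. Extend $F$ to a polynomial and the $\partial_i$ to polynomial vector fields on $\mathbb A^{2g+2}$, all over $\qbar$. By compactness there are compact sets $Y_0\subset Y_1\subset Y(\cc)$ and an $r\in(0,1]$, independent of $N$, such that the $Y_0$ cover $A(\cc)$ and
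\[
y+\exp w(x)\in Y_1\qquad\text{for }y\in Y_0,\ \|x\|\leq r.
\]
Scale $F$ so that $|F|\leq1$ on $Y_1$. On $Y_1$ we have $\lambda=-\log|F|+O(1)$.

Fix one of the charts and a point $y\in Y_0$, and put
\[
\psi(x)=F(y+\exp w(x)),\qquad\rho=\tfrac14\,r\,N^{-1/(sR)}.
\]
The function $\psi$ is holomorphic and bounded by $1$ on $\|x\|\leq r$. All estimates below are uniform in $y$.

The letter $d$ denotes an integer with $d\geq R\geq R_0$. We take $R_0$ so large that each of the finitely many constants which depend on $A,D,\lambda,p$ and on the choices above is at most $d$. In particular $\rho\geq N^{-d}$. The letter $c$ denotes a positive integer which depends only on $g$ and may change from one occurrence to the next.

\begin{defn}
A polynomial over $\zz$ has \emph{size at most $d$} if its degree is at most $d$ and the absolute values of its coefficients have sum at most $N^d$. For $0\leq k\leq2g$, a \emph{system of level $k$ and size $d$} is a list of polynomials $Q_i\in\zz[x_0,\dots,x_i]$, for $k<i\leq2g$, of size at most $d$. To it we attach
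\[
\Delta=\prod_{i>k}\frac{\partial Q_i}{\partial x_i},\qquad
V=\{x\in\cc^s:Q_{k+1}(x)=\dots=Q_{2g}(x)=0,\ \Delta(x)\neq0\}.
\]
\end{defn}

The set $V$ is smooth of pure dimension $k+1$, or empty. At level $2g$ the list is empty, $\Delta=1$ and $V=\cc^s$.

\subsection{Small discs}
The function $\psi$ may be arbitrarily small at an integer point of $V$. We show that it is not too small on a circle around that point.

\begin{lem}\label{disc}
There is an integer $c_1=c_1(g)$ with the following property. Let $V$ belong to a system of size $d$, and let $x\in V\cap\zz^s$ with $\|x\|\leq\rho$. Then there is a holomorphic map from a closed disc to $\{x'\in V:\|x'\|\leq2\rho\}$ which sends the centre to $x$, and such that $|\psi|\geq N^{-d^{c_1}}$ on the image of the boundary.
\end{lem}

\begin{proof}
Let $k$ be the level. The matrix $(\partial Q_i/\partial x_j)_{i,j>k}$ is triangular with determinant $\Delta$. By Cramer's rule there is a vector field $\xi=(\xi_0,\dots,\xi_{2g})$ on $\cc^s$, whose components are integer polynomials of size at most $d^c$, such that
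\[
\xi_0=\Delta,\qquad\xi_1=\dots=\xi_k=0,\qquad\xi Q_i=0\quad(i>k).
\]
The functions $x_1,\dots,x_k,Q_{k+1},\dots,Q_{2g}$ are constant along $\xi$, and their differentials are independent where $\Delta\neq0$. So the trajectory of $\xi$ through any such point parametrises an open piece of an irreducible algebraic curve.

\emph{Step 1: an exact statement.} Let $\mathbf x$ and $\mathbf y$ be the coordinates on $\cc^s$ and $\cc^{2g+2}$, and let $\mathbf w$ be a $g\times s$ matrix of variables. On the space with coordinates $(\mathbf x,\mathbf y,\mathbf w)$ consider the vector field and the polynomial
\[
\Xi=\xi+\sum_{i=1}^g(\mathbf w\,\xi(\mathbf x))_i\,\partial_i,\qquad
G=\Delta(\mathbf x)\prod_iL_i(\mathbf w\,\xi(\mathbf x)),
\]
where the $L_i$ come from Proposition~\ref{ax}. Let $z'=(x',y',w')$ be a complex point with $y'\in Y$ and $G(z')\neq0$. Then $\Xi(z')\neq0$. If $\gamma$ is the trajectory of $\xi$ through $x'$, the trajectory of $\Xi$ through $z'$ is
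\begin{equation}\label{traj}
t\mapsto\bigl(\gamma(t),\ y'+\exp w'(\gamma(t)-x'),\ w'\bigr).
\end{equation}
Suppose that $F$ vanishes along it. The Zariski closure $\Gamma$ of the germ $w'(\gamma(t)-x')$ is irreducible of dimension at most one, and analytic continuation gives $y'+\exp\Gamma\subset D$. By Proposition~\ref{ax} some $L_i(w'\gamma(t))$ is constant. Differentiating at $t=0$ gives $L_i(w'\xi(x'))=0$, contrary to $G(z')\neq0$. Hence by Theorem~\ref{mult} there is a $\mu=d^c$, independent of $z'$, such that $(\Xi^jF)(z')\neq0$ for some $j\leq\mu$.

\emph{Step 2: a lower bound for a derivative.} Let $\zeta$ be a new variable. By Step~1 the equations of $Y$ and the polynomials
\[
1-\zeta G,\qquad F,\ \Xi F,\ \dots,\ \Xi^\mu F
\]
have no common zero. The coefficients of the equations of $Y$, of $F$, of the $\partial_i$ and of the $L_i$ are rational polynomials in one fixed algebraic number $\beta$. Replace $\beta$ by a further variable, add its minimal polynomial to the list, and clear denominators. The new list has no common zero either, as one sees by applying automorphisms of $\cc$. It consists of at most $d^c$ integer polynomials of size at most $d^c$, and the number of variables depends only on $g$. So Theorem~\ref{nss} writes a non-zero integer as a combination of these polynomials, with multipliers of size at most $d^c$.

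We evaluate this identity at $\beta$, at $z=(x,\,y+\exp w(x),\,w)$ and at $\zeta=1/G(z)$. The vector $\xi(x)$ lies in $\zz^s$, it satisfies $|\xi(x)|\leq N^{d^c}$, and its coordinate $\xi_0(x)=\Delta(x)$ is not zero. Therefore Proposition~\ref{baker} gives $|G(z)|\geq N^{-d^c}$. Thus all coordinates of our point are at most $N^{d^c}$ in absolute value, and so are the values of the multipliers. Every polynomial in the list other than the $\Xi^jF$ vanishes at the point. It follows that
\begin{equation}\label{deriv}
|(\Xi^{j_1}F)(z)|\geq N^{-d^c}\qquad\text{for some }j_1\leq\mu.
\end{equation}

\emph{Step 3: the circle.} Now let $\gamma$ be the trajectory of $\xi$ through $x$. On the unit polydisc around $x$, both $\xi$ and the gradient of $\Delta$ are bounded by $N^{d^c}$. Moreover $|\Delta(x)|\geq1$ and $\rho\geq N^{-d}$. So there is a $\delta=N^{-d^c}$ such that $\gamma$ is holomorphic on $|t|\leq\delta$, where it satisfies $\|\gamma(t)-x\|\leq\rho$ and $\Delta(\gamma(t))\neq0$. In particular $\gamma(t)\in V$. Write
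\[
\psi(\gamma(\delta t))=\sum_{j\geq0}b_jt^j .
\]
Cauchy's inequality gives $|b_j|\leq1$. By \eqref{traj} we have $b_j=\delta^j(\Xi^jF)(z)/j!$, so \eqref{deriv} gives $|b_{j_1}|\geq\eta$ with $\eta=N^{-d^c}$.

For $0<\sigma<\eta$ let $j(\sigma)$ be the largest index that maximises $|b_j|\sigma^j$. It is non-decreasing in $\sigma$. It is at most $j_1$, since $|b_j|\sigma^j<\eta\sigma^{j_1}$ for $j>j_1$. Hence it takes the same value $j$ at two consecutive radii among $16^{-i}\eta$, for $1\leq i\leq\mu+2$. Call these radii $\tau/4$ and $4\tau$. Then $|b_i|\tau^i\leq4^{-|i-j|}|b_j|\tau^j$ for all $i$. On $|t|=\tau$ we conclude that
\[
|\psi(\gamma(\delta t))|\geq\tfrac13|b_j|\tau^j\geq\tfrac13\eta\tau^\mu\geq N^{-d^c}.\qedhere
\]
\end{proof}

\subsection{The auxiliary polynomial}

\begin{lem}\label{aux}
There is an integer $c_2=c_2(g)$ with the following property. Let $V$ belong to a system of level $k$ and size $d$. Then there is a non-zero $P\in\zz[x_0,\dots,x_k]$ of size at most $d^{c_2}$ which vanishes at all $x\in V\cap\zz^s$ with $\|x\|\leq\rho$ and $|\psi(x)|\leq N^{-d^{c_2}}$.
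\end{lem}

\begin{proof}
Put
\[
E=d^{2s},\qquad H=d^{c_1}E,\qquad M=(4s+3)sRH,
\]
and let $S=\{x\in V:\|x\|\leq2\rho\}$, which we may assume to be non-empty. Consider the expressions
\[
\Phi=\sum_{j=0}^{E-1}P_j(x_0,\dots,x_k)\,\psi^j,
\]
where each $P_j$ has degree less than $H$ in each variable and coefficients in $\{0,1,\dots,N^H\}$. There are more than $N^{EH^{k+2}}$ of them. For $\|x\|\leq r$ we have
\begin{equation}\label{sup}
|\Phi(x)|\leq\sum_j|P_j(x)|\leq EH^sN^H(2N)^{sH}\leq N^{4sH}.
\end{equation}
Since $2\rho/r=\frac12N^{-1/(sR)}$, Cauchy's inequality bounds the homogeneous part of degree $i$ of $\Phi$ by $N^{4sH}2^{-i}N^{-i/(sR)}$ on $S$. Let $\Phi^*$ be the sum of the parts of degree less than $M$. On $S$ we then have
\[
|\Phi^*|\leq2N^{4sH},\qquad|\Phi-\Phi^*|\leq N^{4sH-M/(sR)}=N^{-3H}.
\]

The restrictions to $S$ of the polynomials of degree less than $M$ form a complex vector space, which we equip with the supremum norm. By B\'ezout's theorem the degrees of the components of the closure of $V$ have sum at most $d^{s-1}$. So by Theorem~\ref{hilbert} the dimension $\chi$ of this space is at most $d^{s-1}M^{k+1}$. By comparing volumes, its ball of radius $2N^{4sH}$ can be covered by at most
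\[
\bigl(1+4N^{(4s+3)H}\bigr)^{2\chi}\leq N^{2(4s+5)H\chi}
\]
balls of radius $N^{-3H}$. As $R_0\leq R\leq d$ and $k+1\leq s$, we have
\[
2(4s+5)\chi\leq2(4s+5)\bigl((4s+3)s\bigr)^sd^{2s-1}H^{k+1}\leq EH^{k+1}.
\]
Hence two different expressions have their truncations in the same small ball. We now write $\Phi=\sum_jP_j\psi^j$ for their difference. The $P_j$ are not all zero, their coefficients are at most $N^H$ in absolute value, \eqref{sup} still holds, and $|\Phi|\leq4N^{-3H}$ on $S$.

Let $j$ be the least index with $P_j\neq0$. Put $P=P_j$ and $\Psi=\sum_{i\geq j}P_i\psi^{i-j}$, so that $\Phi=\psi^j\Psi$. Let $x\in V\cap\zz^s$ with $\|x\|\leq\rho$. On the boundary of the disc given by Lemma~\ref{disc} we have
\[
|\Psi|\leq4N^{-3H}N^{d^{c_1}E}=4N^{-2H}<\tfrac12 .
\]
By the maximum principle $|\Psi(x)|<\frac12$. If also $|\psi(x)|\leq N^{-4sH-1}$, then \eqref{sup} gives $|\Psi(x)-P(x)|\leq\frac13$. The integer $P(x)$ is then zero. Finally $P$ has size at most $4sH+1\leq d^c$.
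\end{proof}

\subsection{Proof of Theorem~\ref{arch}}
We claim that for $0\leq k\leq2g$ there is an $e_k$, depending only on $g$, such that for every $d\geq R$ and every system of level $k$ and size $d$, the coordinate $x_0$ takes at most $d^{e_k}$ values on the set
\[
\Sigma=\{x\in V\cap\zz^s:\|x\|\leq\rho,\ |\psi(x)|\leq N^{-d^{e_k}}\}.
\]
We shall have $e_k\geq c_2$, so the polynomial $P$ of Lemma~\ref{aux} vanishes on $\Sigma$. For $k=0$ this proves the claim with $e_0=c_2$.

Let $k\geq1$. There are at most $d^{c_2}$ values of $x_0$ for which $P(x_0,\cdot)$ is the zero polynomial in $x_1,\dots,x_k$. Let $x\in\Sigma$ have any other value of $x_0$. Among the derivatives of $P$ with respect to $x_1,\dots,x_k$ that do not vanish at $x$, take one of least order. The order is positive. Omitting one differentiation, we get a derivative $Q$ of $P$ and an index $1\leq i\leq k$ with
\[
Q(x)=0,\qquad\frac{\partial Q}{\partial x_i}(x)\neq0.
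\]
There is an integer $c_3=c_3(g)\geq c_2$ such that $d'=d^{c_3}$ bounds both the size of $Q$ and the number of possible pairs $(Q,i)$. For a given pair, renumber $x_1,\dots,x_k$ so that $i=k$. This only permutes the periods, and changes none of the constants. Then $Q,Q_{k+1},\dots,Q_{2g}$ is a system of level $k-1$ and size $d'$, and $x$ lies in the set attached to it. Put $e_k=c_3(e_{k-1}+1)+1$. By induction $x_0$ takes at most $d'+d'\cdot(d')^{e_{k-1}}\leq d^{e_k}$ values on $\Sigma$. This proves the claim.

Put $e=e_{2g}$ and $\kappa_0=e+1$. Call an integer $0\leq n\leq N$ exceptional if $\lambda(a+np)>R^{\kappa_0}\log N$. Divide $[0,1]^s$ into at most $(2/\rho)^s=(8/r)^sN^{1/R}$ cubes of side at most $\rho$. Sort the exceptional $n$ according to the cube that contains $(n/N,\{n\alpha_1\},\dots,\{n\alpha_{2g}\})$. In a non-empty class fix an element $n_1$, and choose a chart with $y=a+n_1p\in Y_0$. For each $n$ in the class, the integer vector
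\[
x=\bigl(n-n_1,\ \lfloor n\alpha_1\rfloor-\lfloor n_1\alpha_1\rfloor,\ \dots,\ \lfloor n\alpha_{2g}\rfloor-\lfloor n_1\alpha_{2g}\rfloor\bigr)
\]
satisfies $\|x\|\leq\rho$ and $y+\exp w(x)=a+np$. Since $\lambda=-\log|F|+O(1)$ on $Y_1$, we get $|\psi(x)|\leq N^{-R^e}$. By the claim for $k=2g$ and $d=R$, the class has at most $R^e$ elements. So the number of exceptional $n$ is at most $(8/r)^sR^eN^{1/R}\leq R^{\kappa_0}N^{1/R}$.\qed

\section{Proof of Theorems \ref{main} and \ref{lower}}\label{proofs}

Let $m_0$ be the index of $B$ in the Zariski closure of $\zz p$. Every non-zero multiple of $m_0p$ generates a Zariski dense subgroup of $B$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\kappa=1+\max_{1\leq g'\leq g}\kappa_0(g')$. As $\lh_v$ is bounded below, we only have to count the $n\in I\cap T(p)$ with $\lh_v(np)>R^\kappa\log N$. If $p$ is torsion there are none for large $R_0$, so assume that $B\neq0$.

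Let $v$ be archimedean, and embed $\overline K$ in $\cc$ accordingly. Consider a residue class $b$ modulo $m_0$. If $bp+B\subset\Theta$, the class does not meet $T(p)$. Otherwise $\Theta$ pulls back under $q\mapsto bp+q$ to an effective divisor on $B$ over $\qbar$, and $q\mapsto\lh_v(bp+q)$ is a local height for it. The elements of the class in $I$ have the form $b+m_0(t_0+t)$ with $t_0$ fixed and $0\leq t\leq N$. Apply Theorem~\ref{arch} to $B$, the point $m_0p$ and $a=t_0m_0p$. Summing over $b$ gives at most $m_0R^{\kappa-1}N^{1/R}$ exceptions, and we may assume that $R_0\geq m_0$.

Let $v$ be finite. There is a $C$ such that distinct integers $t,t'$ with $|t-t'|\leq N$ satisfy $|t-t'|_v\geq N^{-C}$. So for each residue class and each $z_j$ in \eqref{zeros}, at most one $b+mt\in I$ has $|t-z_j|_v<N^{-C}$. This excludes a bounded number of indices. For all other $n\in I\cap T(p)$, Proposition~\ref{finite} gives $\lh_v(np)=O(\log N)$, uniformly in $I$.
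\end{proof}

\begin{proof}[Proof of Corollary~\ref{rates}]
Put $N_i=2^{2^i}$. For $i\geq1$ apply Theorem~\ref{main} with $I=\{1,\dots,N_i\}$ and some $R=R_i$, and discard the exceptions with $N_{i-1}<n\leq N_i$. In this range $\log N_i\leq2\log n$. Only the $i$ with $N_i\leq N^2$ contribute discarded indices up to $N$, and there are $O(\log\log N)$ such $i$. For (i) take $R_i$ to be a fixed integer at least $\max(R_0,2/\epsilon)$. For (ii) take $R_i=\max(R_0,2^i)$, so that $N_i^{1/R_i}\leq2$. For (iii) take $R_i=R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By Proposition~\ref{finite}, applied at any finite place, the set of $n$ with $np\in\Theta$ is the union of a finite set and finitely many residue classes. An infinite arithmetic progression of multiples of $m_0p$ is Zariski dense in $B$, and $B\not\subset\Theta$. Hence all but finitely many positive multiples of $m_0$ lie in $T(p)$.

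For small $\delta>0$ let $U_\delta\subset J(K_v)$ be the image under the exponential map of the ball of radius $\delta$ in $K_v^g$. Since $0\in\Theta$, we have $\lh_v\geq-\log\delta-O(1)$ on $U_\delta$. There is an $e>0$ such that $J(K_v)$ can be divided into $O(\delta^{-e})$ sets, in each of which all differences lie in $U_\delta$. Take $\delta=N^{-\epsilon/(2e)}$. One of the sets contains $\gg N^{1-\epsilon/2}$ of the points $tm_0p$ with $0\leq t\leq N/m_0$. Subtracting the one with least $t$, we find $\gg N^{1-\epsilon/2}$ positive multiples $n\leq N$ of $m_0$ with $np\in U_\delta$. These satisfy $\lh_v(np)\geq\frac{\epsilon}{2e}\log N-O(1)$.
\end{proof}

\begin{remark}\label{open}
It remains open whether $\err_v(n)=O(n^{-2}\log n)$ for all large $n\in T(p)$. At a finite place, \eqref{zeros} shows that this is equivalent to a bound $|t-z_j|_v\geq t^{-C}$ for each of the $z_j$ and all large integers $t$. The example in Subsection~\ref{liouville} shows that a proof would have to use that $p$ is algebraic.
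\end{remark}

\section{Gaps and factorisation}\label{gaps}

Theorems~\ref{window} and~\ref{global} rest on a bound for the gaps in $T(p)$ that is valid in every characteristic. For jacobians of genus~$2$, compare \cite[Lemma~8.1]{djm}.

\begin{lem}\label{gap}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field, and let $\Theta$ be an effective divisor defining a principal polarisation. Let $p,q\in A$. If $q+ip\in\Theta$ for $2^g$ consecutive integers $i$, then $q+ip\in\Theta$ for all $i\in\zz$.
\end{lem}

\begin{proof}
Suppose not. After moving $q$ by a multiple of $p$, and changing the sign of $p$ if necessary, we have $q\notin\Theta$ and $q+ip\in\Theta$ for $1\leq i\leq2^g$. Choose $a\in A$ such that $a+2jp\notin\Theta$ for $0\leq j\leq2^g$. Write $t_x$ for translation by $x$. By the theorem of the square the divisors
\[
D_j=t_{q-jp}^*\Theta+t_{a+jp}^*\Theta\qquad(0\leq j\leq2^g)
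\]
are cut out by sections $s_j$ of one line bundle. This bundle is algebraically equivalent to $\oo(2\Theta)$, so its space of sections has dimension $2^g$. But $s_j$ vanishes at $ip$ for $j<i\leq2^g$, and does not vanish at $jp$. So the $2^g+1$ sections $s_j$ are linearly independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{window}]
Let $Z$ be the closure of $\zz p$ in the compact group $J(K_v)$. The function $q\mapsto\min_{0\leq i<2^g}\lh_v(q+ip)$ from $Z$ to $\rr\cup\{+\infty\}$ is continuous. If it were infinite at $q$, Lemma~\ref{gap} would give $q+\zz p\subset\Theta$. Then $Z=q+Z\subset\Theta$, contrary to $p\notin\Theta$. So the function is finite, hence bounded. In particular
\begin{equation}\label{bounded}
\min_{n\leq m<n+2^g}\lh_v(mp)=O(1)\qquad(n\geq1).
\end{equation}
By \eqref{key} we have $\lh_v(p)-\lambda_{v,n}(p)=\min_{n\leq m<n+2^g}\lh_v(mp)/m^2$, and the theorem follows.
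\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $v$ be a good place at which $p$ does not reduce into $\Theta$. Then $\lh_v(p)=0$, and \eqref{key} gives $\log|\phi_m(p)|_v\leq0$ for all $m$. By Lemma~\ref{gap} over the algebraic closure of the residue field, equality holds for some $n\leq m<n+2^g$. So $v$ contributes zero to \eqref{sum} and to both expressions in the theorem, for every $n$.

Finitely many places remain. At each of them we use Theorem~\ref{window} for the first formula. For the second we use
\[
\max_{n\leq m<n+2^g}\log|\phi_m(p)|_v=n^2\lh_v(p)+O(n),
\]
which follows from \eqref{key} and \eqref{bounded}.
\end{proof}

\begin{remark}
Over $\qq$ the first expression in Theorem~\ref{global} can be evaluated without factoring. Using only greatest common divisors, write the non-zero $\phi_m(p)$ with $n\leq m<n+2^g$ as $\pm\prod_ib_i^{e_{im}}$, where the $b_i>1$ are pairwise coprime integers and $e_{im}\in\zz$. The finite places then contribute $\sum_i\max_m(-e_{im}/m^2)\log b_i$.
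\end{remark}

\section{Examples}\label{examples}

\subsection{Three consecutive zeros in genus 2}
Let $X$ be the curve $y^2=x^5+1$, and put $p_1=(0,1)$ and $p_2=(-1,0)$. The classes $q_i=[(p_i)-(o)]$ lie on $\Theta$ and have orders $5$ and $2$. Their sum $p$ is not on $\Theta$. However $4p=-q_1$, $5p=q_2$ and $6p=q_1$, so that $\phi_4(p)=\phi_5(p)=\phi_6(p)=0$. Thus for $g=2$ the number $2^g$ in Theorems~\ref{window} and~\ref{global} cannot be lowered.

\subsection{A local point for which the limit does not exist}\label{liouville}
In \cite[Remark~6.1]{djm} it is expected that at a finite place the bound $\lh_v(np)=O(\log n)$ follows from local intersection theory alone. We show that for every $X$ and every finite $v$, even the limit formula fails at some point of $J(K_v)$.

Let $\ell$ and $G$ be as in the proof of Proposition~\ref{finite}, and let $F$ be the equation for $\Theta$ on $G$. Choose a non-Weierstrass point $p_1\in X(K_v)$ so close to $o$ that $q=[(p_1)-(o)]$ lies in the $\zz_\ell$-module $G$. Then $q\in\Theta$ because $g\geq2$, and $gq\notin\Theta$ because the divisor $g(p_1)$ is non-special. So the power series $t\mapsto F(tq)$ vanishes at $t=1$ and has only finitely many zeros in $\zz_\ell$.

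Take positive integers $a_i$ with $a_{i+1}\geq\ell^{3a_i}$, and put
\[
z=1+\sum_{i\geq1}\ell^{a_i}\in\zz_\ell^\times,\qquad n_i=1+\ell^{a_1}+\dots+\ell^{a_i},\qquad p=z^{-1}q.
\]
There are infinitely many such $z$, so we can arrange that $p\notin\Theta$. We have $n_ip=(n_i/z)q$. Hence $n_i\in T(p)$ for large $i$, and $\lh_v(n_ip)\geq a_{i+1}-O(1)$. As $n_i\leq2\ell^{a_i}$, it follows that $n_i^{-2}\log|\phi_{n_i}(p)|_v\to-\infty$. Theorem~\ref{window} nevertheless applies to $p$.

\end{document}
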